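\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\no}[1]{\par\medskip\noindent\underline{\bf #1.}\enspace}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title[Ultrahyperbolic equations in odd dimension]{Ultrahyperbolic equations on $\R^{p-1,q-1}$ in odd dimension\\ and the integrable subalgebras of $\mathfrak o(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p+q$ even, Kobayashi and \O rsted showed that $O(p,q)$ acts unitarily on a Hilbert space of solutions of the ultrahyperbolic equation on $\R^{p-1,q-1}$. We determine how much of this theorem holds when $p+q$ is odd and $p,q\ge3$. The Hilbert space and the skew-symmetric action of $\mathfrak o(p,q)$ still exist. We prove that a subalgebra integrates to a unitary representation, on a Hilbert space containing the given one, if and only if its orbit through the point at infinity has dimension at most one. No enlargement is needed if the subalgebra contains the dilation. We also show that all Bessel operators on the null cone are essentially self-adjoint, and that no two independent ones commute strongly, although they commute as differential operators.
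\end{abstract}
\maketitle

\centerline{\bf Contents}
\smallskip
\noindent\S1. Introduction\\
\S2. Green kernel and local conformal invariance\\
\S3. Monodromy along a closed null geodesic\\
\S4. Essential self-adjointness and unitary actions on $L^2(C)$\\
\S5. Subalgebras with a one-dimensional orbit

\section{Introduction}

\no{1.1}
Let $Q$ be a quadratic form of signature $(p-1,q-1)$ on $\R^n$, $n=p+q-2$, and let $\square$ be its Laplace operator. The group $G=O(p,q)$ acts conformally on a compactification of $\R^n$. Its Lie algebra $\g$ acts on the solutions of
$$\square u=0$$
by first order differential operators. We write $C=\{\zeta\ne0:Q(\zeta)=0\}$ for the null cone, with the measure $d\mu=\delta(Q)$.

Suppose that $p,q\ge2$ and that $p+q>4$ is even. The main theorem of Kobayashi and \O rsted \cite[Theorems 1.4 and 1.6]{KO} says that the Green kernel of $\square$ defines an inner product on a space of solutions, that $G$ acts unitarily on the completion $\cH$, and that the Fourier transform identifies $\cH$ with $L^2(C)$. The result is the minimal representation of Kostant \cite{Ko} and Binegar--Zierau \cite{BZ}.

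\no{1.2}
The object of this paper is the case where $p+q$ is odd. In \cite[\S2.1]{KO} it is proposed to drop the parity condition and so obtain an infinitesimally unitary representation that does not come from $G$.

Hilgert, Kobayashi and M\"ollers \cite{HKM} constructed the action of $\g$ on $C$ for all parities. They integrated it to a finite cover of the identity component of $G$, except when
\begin{equation}
p,q\ge3\quad\text{and}\quad p+q\ \text{is odd}. \tag{1.2.1}
\end{equation}
Under (1.2.1) their generating vector is not $\mathfrak k$-finite. If moreover $p,q\ge4$, no cover has a minimal representation \cite[Theorem 2.13]{Vo}. For $\min(p,q)=3$ such a representation has been obtained by a different construction \cite{Sa,To}.

These results leave open which conformal transformations do act on the Hilbert space of solutions. {\bf We assume (1.2.1) throughout}; in particular $n\ge5$.

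\no{1.3}
As we recall in \S2, the space $\cH\simeq L^2(C)$ is defined without reference to parity. It contains the dense subspace $\cD$ of solutions $E_0*\varphi$, where $E_0$ is the Green kernel and $\varphi\in C_0^\infty(\R^n)$. On $\cD$ there is a representation $\rho$ of $\g$ by skew-symmetric operators.

Let $\h\subset\g$ be a subalgebra and $H$ its simply connected group. A continuous representation $\Pi$ of $H$ on a space $\cK\supset\cH$ \emph{integrates} $\rho|_\h$ if, for every $f\in\cD$, the map $h\mapsto\Pi(h)f$ is differentiable and
$$d\Pi(Y)f=\rho(Y)f\qquad(Y\in\h).$$
The inclusion $\cH\subset\cK$ is always isometric.

Let $\g_\infty$ be the maximal parabolic subalgebra of vector fields that are affine on $\R^n$. It is the stabilizer of the point at infinity. Thus
$$d(\h):=\dim\h/(\h\cap\g_\infty)$$
is the dimension of the $H$-orbit of that point.

\no{1.4}
Our first main result decides integrability for every subalgebra.

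\begin{stmt}{Theorem 1.4}
The following conditions on a subalgebra $\h\subset\g$ are equivalent.
\begin{itemize}
\item[(i)] $d(\h)\le1$.
\item[(ii)] $\rho|_\h$ is integrated by a unitary representation of $H$ on a Hilbert space $\cK\supset\cH$.
\item[(iii)] $\rho|_\h$ is integrated by a strongly continuous representation of $H$ on a Banach space $\cK\supset\cH$.
\end{itemize}
\end{stmt}

So the theorem of \cite{KO} extends to odd dimension for exactly those groups that move the point at infinity along at most a curve. The obstruction is not confined to $\g$, or to admissible representations. It is already present for two-dimensional abelian subalgebras.

\no{1.5}
The second result gives cases in which one can take $\cK=\cH$. Let $e\in\R^{p,q}$ be a null vector representing the point at infinity, and let $E$ be the linear span of $He$.

\begin{stmt}{Theorem 1.5}
Suppose that $d(\h)\le1$ and that one of the following holds: $\h$ contains the dilation; $E$ is totally isotropic; $E$ is non-degenerate of dimension three. Then $\rho|_\h$ is integrated by a unitary representation on $\cH$ itself.
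\end{stmt}

Besides $\g_\infty$, this covers the parabolic subalgebra stabilizing an isotropic plane through $e$, and the symmetric subalgebras
$$\mathfrak o(2,1)\oplus\mathfrak o(p-2,q-1),\qquad \mathfrak o(1,2)\oplus\mathfrak o(p-1,q-2)$$
whose first factor moves $e$. The parabolic example is essentially the familiar action through the Weil representation; compare \cite{To}.

\no{1.6}
On $L^2(C)$, the special conformal transformations act by the Bessel operators
\begin{equation}
\cB_v=[v,\zeta]\,\square_\zeta-(2E_\zeta+n-2)\partial_v\qquad(v\in\R^n). \tag{1.6.1}
\end{equation}
Here $[\ ,\ ]$ is the bilinear form of $Q$, and $E_\zeta$ is the Euler operator. These operators are tangential to $C$ and commute with each other. For even $n$, Kobayashi and Mano \cite[\S2.4]{KM} obtain self-adjoint extensions from the group action, and construct a Fourier transform on $C$ from the joint eigenfunctions. Our third result describes the odd case.

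\begin{stmt}{Theorem 1.6}
{\rm1)} Every $\cB_v$ is essentially self-adjoint on $C_0^\infty(C)$.

{\rm2)} If $v$ and $w$ are linearly independent, then $\cB_v$ and $\cB_w$ have no strongly commuting self-adjoint extensions, in $L^2(C)$ or in any larger Hilbert space.
\end{stmt}

The Bessel operators thus exhibit the phenomenon found by Nelson \cite{Ne} for vector fields on a branched surface.

\no{1.7}
One question is not settled here. We do not know whether the enlargement in Theorem 1.4 (ii) is ever necessary. By Lemma 4.2, it could always be avoided if every $\rho(X)$ were essentially skew-adjoint. We prove this only for the elements treated in \S4.

Several tools are classical. The solution used in \S3 is a Gaussian beam of Bateman's type \cite{Ba}, and its change of sign is a Maslov phase. Lemma 4.2 belongs to a standard family of integrability criteria; see \cite{JM}. In \S5 we use the gluing of Hilbert spaces from dilation theory, Naimark's doubling of a symmetric operator, and the Kirillov model for $\mathfrak{sl}_2$.

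\no{1.8}
The paper is organized as follows. Section 2 constructs $\cH$ and proves that its norm is locally conformally invariant. Section 3 proves (iii)$\Rightarrow$(i) in Theorem 1.4. Section 4 proves Theorems 1.5 and 1.6. Section 5 proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial.

\section{Green kernel and local conformal invariance}

\no{2.1}
In this section we set up the flat picture of \cite{KO} in a form that allows the point at infinity to move.

Write $V=\R^{p,q}=\R e\oplus\R^n\oplus\R e'$, with bilinear form $[\ ,\ ]$. Here $e,e'$ are null, orthogonal to $\R^n$, and $[e,e']=1$. Let $\Xi$ be the set of non-zero null vectors of $V$. For $m\in\Xi$ put
$$U_m=\{\xi\in\Xi:[\xi,m]>0\}.$$
The map $\iota(z)=e'+z-\frac12Q(z)e$ identifies $\R^n$ with $U_e/\R_+$, and
\begin{equation}
[\iota(z),\iota(w)]=-\tfrac12Q(z-w). \tag{2.1.1}
\end{equation}
Let $G_\infty$ be the stabilizer of the ray $\R_+e$. Its Lie algebra is $\g_\infty$.

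A \emph{source} is a smooth function on $\Xi$ that is positively homogeneous of degree $-\frac n2-1$. The group $G$ acts on sources by translation. We write $\cT(U)$ for the sources supported in $U$. Composition with $\iota$ gives $\cT(U_e)=C_0^\infty(\R^n)$. If $u$ is homogeneous of degree $1-\frac n2$, then $u\bar\varphi$ is a density on $\Xi/\R_+$. Its integral $\langle u,\varphi\rangle$ is $G$-invariant, and equals $\int u\bar\varphi\,dz$ for $\varphi\in\cT(U_e)$.

\no{2.2}
Put $\cH=L^2(C,d\mu)$. For $f\in\cH$ and $\varphi\in C_0^\infty(\R^n)$ define
$$u_f(z)=\int_Ce^{-i[z,\zeta]}f(\zeta)\,d\mu,\qquad S\varphi(\zeta)=\int_{\R^n}e^{i[z,\zeta]}\varphi(z)\,dz\quad(\zeta\in C).$$
Then $u_f$ is a tempered solution of $\square u=0$, and $(f,S\varphi)=\langle u_f,\varphi\rangle$. The map $f\mapsto u_f$ is injective, so $\cD=S(C_0^\infty(\R^n))$ is dense.

We have $u_{S\varphi}=E_0*\varphi$, where $E_0$ is the Fourier transform of $d\mu$. Hence
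\begin{equation}
(\varphi,\psi):=(S\varphi,S\psi)=\iint E_0(w-z)\varphi(z)\overline{\psi(w)}\,dz\,dw. \tag{2.2.1}
\end{equation}
Up to a constant, this is the inner product of \cite[Theorem 1.4]{KO}. For either parity of $n$, the kernel $E_0$ is a linear combination of the two distributions $(Q\pm i0)^{1-n/2}$. The families $(Q\pm i0)^\lambda$ are holomorphic for $\operatorname{Re}\lambda>-\frac n2$. For both facts see \cite[Chapter III, \S\S2.4, 2.6]{GS}.

\begin{stmt}{Lemma 2.2}
Let $g\in G$. If $\varphi,\psi,g\varphi,g\psi\in\cT(U_e)$, then $(g\varphi,g\psi)=(\varphi,\psi)$.
\end{stmt}

\begin{proof}
On the supports we have $g\iota(z)=\omega(z)\iota(g\cdot z)$ with $\omega>0$. The Jacobian of $z\mapsto g\cdot z$ is $\omega^{-n}$, and $(g\varphi)(g\cdot z)=\omega(z)^{n/2+1}\varphi(z)$. By (2.1.1),
$$(Q(g\cdot z-g\cdot w)\pm i0)^\lambda=(\omega(z)\omega(w))^{-\lambda}(Q(z-w)\pm i0)^\lambda$$
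for $\operatorname{Re}\lambda>0$. By continuation this holds at $\lambda=1-\frac n2$. The powers of $\omega$ now cancel in (2.2.1).
\end{proof}

For $\varphi\in\cT(U_m)$ we may therefore put $\|\varphi\|=\|Sg\varphi\|$, where $gm=e$. By Lemma 2.2 this seminorm depends neither on $g$ nor on $m$, and $\|g\varphi\|=\|\varphi\|$ for all $g\in G$.

\no{2.3}
Differentiating Lemma 2.2 shows that $\g$ acts on $\cT(U_e)$ skew-symmetrically for (2.2.1). In particular it preserves $\operatorname{Ker}S$. So we can define
$$\rho(Y)S\varphi=S(Y\varphi)\qquad(Y\in\g).$$
The group $G_\infty$ preserves $U_e$. It therefore acts on $\cH$ by a unitary representation $\pi$, for which $\cD$ is a stable space of smooth vectors. We have $\pi(g)\rho(Y)=\rho(\Ad(g)Y)\pi(g)$.

For $v\in\R^n$ let $K_v\xi=[\xi,e']v-[\xi,v]e'$. These elements form an abelian complement to $\g_\infty$. On $\cT(U_e)$,
$$K_v=\tfrac12Q(z)\partial_v-[z,v]\bigl(E_z+\tfrac n2+1\bigr).$$
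Taking Fourier transforms gives $\rho(K_v)=\frac i2\cB_v$.

The restrictions of $\cB_v$ to $\cD$, to $\mathcal S(\R^n)|_C$ and to $C_0^\infty(C)$ have the same closure. Indeed, the only point to check is the cut-off at the vertex. Cutting off a Schwartz function at radius $\varepsilon$ changes its image under $\cB_v$ by $O(\varepsilon^{-1})$ on a set of measure $O(\varepsilon^{n-2})$, and $n\ge5$.

\begin{stmt}{Lemma 2.3}
Suppose that $\Pi$ integrates $\rho|_\h$ on a Banach space. Let $h(\theta)$, $\theta\in I$, be a smooth path in $H$. Let $\psi$ be a source supported in $U_{h(\theta)e}$ for every $\theta\in I$. Then $\Pi(h(\theta))S(h(\theta)^{-1}\psi)$ is independent of $\theta$.
\end{stmt}

\begin{proof}
Put $Y=h^{-1}h'$. The curve $f=S(h^{-1}\psi)$ lies in $\cD$ and satisfies $f'=-\rho(Y)f$. Hence $(\Pi(h)f)'=\Pi(h)(\rho(Y)f+f')=0$.
\end{proof}

\no{2.4}
We shall also need a partial Fourier transform. Let $J,J'\subset\R^n$ be non-zero isotropic subspaces in duality, and let $W=(J+J')^\perp$ in $\R^n$. According to $\R^n=J\oplus W\oplus J'$, write $z=z_0+w+y$ and $\zeta=\zeta_0+\eta+\kappa$.

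For $\kappa\ne0$, the Fourier transform of $u_f$ in $(z_0,w)$ is a constant multiple of
$$\tilde f(\kappa,\eta,y)=\int_Je^{-i[y,\zeta_0]}f(\zeta)\,\delta\bigl(2[\zeta_0,\kappa]+Q(\eta)\bigr)\,d\zeta_0.$$
This is a Fourier transform over an affine hyperplane of $J$. The Plancherel theorem on that hyperplane gives the following.

\begin{stmt}{Lemma 2.4}
The function $|\tilde f|$ is constant on the lines $y+\R\kappa$, and
$$\|f\|^2=\mathrm{const}\iint|\kappa|\int_{J'/\R\kappa}|\tilde f|^2\,dy\,d\kappa\,d\eta.$$
If $u_f$ vanishes for $y$ in an open set $O\subset J'$, then $\tilde f$ vanishes on almost every line $y+\R\kappa$ that meets $O$.
\end{stmt}

Take $J=\R v$ with $v$ null. Then $J'$ is itself a line, and we conclude that
\begin{equation}
S\bigl(C_0^\infty(\{z:[z,v]>0\})\bigr)\ \text{is dense in }\cH. \tag{2.4.1}
\end{equation}

\section{Monodromy along a closed null geodesic}

\no{3.1}
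In this section we prove (iii)$\Rightarrow$(i). We first construct a solution of finite norm that changes sign when the point at infinity goes once around a closed null geodesic. We then show that such a geodesic is a limit of rescaled small loops in any orbit of dimension at least two.

\no{3.2}
Choose null vectors $v,v'\in\R^n$ with $[v,v']=1$. Write a point of $\Xi$ as
$$\xi=\alpha_1e'+\alpha_2v'+y'+y''+\beta_1e+\beta_2v,$$
where $y'\in\R^{p-2}$ and $y''\in\R^{q-2}$ lie in the positive and negative parts of the orthogonal complement. Put $\alpha=\alpha_1+i\alpha_2$ and $\beta=\beta_1+i\beta_2$.

Let $R_\theta\in G$ multiply $\alpha$ and $\beta$ by $e^{i\theta}$ and fix $y',y''$. Put $c(\theta)=R_\theta e=e\cos\theta+v\sin\theta$. Then $U_{c(\theta)}=\{\operatorname{Re}(e^{-i\theta}\alpha)>0\}$.

Fix $0\ne b\in C_0^\infty(0,\infty)$. On $U_{c(\theta)}$ define
$$F_\theta=\alpha^{-\frac{p-2}2}\,\bar\alpha^{-\frac{q-2}2}\int_0^\infty b(\sigma)e^{-\sigma\Theta}\,d\sigma,\qquad
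\Theta=\frac{|y'|^2+|y''|^2-2i\operatorname{Im}(\bar\alpha\beta)}{2|\alpha|^2},$$
using the branch $|\arg\alpha-\theta|<\frac\pi2$ and $\arg\bar\alpha=-\arg\alpha$. This function is homogeneous of degree $1-\frac n2$. We have $F_\theta=F_{\theta'}$ on the common domain if $|\theta-\theta'|<\pi$. Also
\begin{equation}
F_\theta(R_\theta\xi)=e^{i(q-p)\theta/2}F_0(\xi),\qquad F_{2\pi}=-F_0. \tag{3.2.1}
\end{equation}
The last identity is where the parity of $p+q$ enters.

\begin{stmt}{Lemma 3.2}
$F_0=u_f$ for some non-zero $f\in\cH$.
\end{stmt}

\begin{proof}
At $\iota(z)$, with $z=tv'+sv+y'+y''$, we have $\alpha=1+it$ and
$$\Theta=-is+\frac{|y'|^2}{2(1+it)}+\frac{|y''|^2}{2(1-it)}.$$
Apply the Fourier formula for Gaussians in $y'$ and $y''$. With $\eta\in\R^{n-2}$ and $|\eta|$ its Euclidean norm, this gives
$$F_0(\iota(z))=\iint b(\sigma)(2\pi\sigma)^{1-\frac n2}e^{-|\eta|^2/2\sigma}e^{-i[z,\zeta]}\,d\sigma\,d\eta,\qquad
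\zeta=-\sigma v'+\frac{Q(\eta)}{2\sigma}v+\eta\in C.$$
In these coordinates $d\mu=d\sigma\,d\eta/2\sigma$. Hence $f=2\sigma b(\sigma)(2\pi\sigma)^{1-n/2}e^{-|\eta|^2/2\sigma}$, which is square integrable.
\end{proof}

We normalize $b$ so that $\|f\|=1$. By (3.2.1), each $F_\theta$ then defines a functional of norm one on $\cT(U_{c(\theta)})$.

\no{3.3}
Put $\theta_j=j\pi/2$ and $I_j=[\theta_{j-1},\theta_j]$.

\begin{stmt}{Proposition 3.3}
Let $c_1,c_2$ be a basis of an isotropic plane of $V$. Put $c(\theta)=c_1\cos\theta+c_2\sin\theta$, and let $\delta>0$. There are sources $\varphi_1,\dots,\varphi_4$ of norm one such that $\varphi_j$ is supported in $U_{c(\theta)}$ for all $\theta\in I_j$, and
$$\|\varphi_1-\varphi_2\|,\quad\|\varphi_2-\varphi_3\|,\quad\|\varphi_3-\varphi_4\|,\quad\|\varphi_4+\varphi_1\|\quad<\delta.$$
\end{stmt}

\begin{proof}
By Witt's theorem we may assume $c_1=e$ and $c_2=v$. The set $O_j=U_{c(\theta_{j-1})}\cap U_{c(\theta_j)}$ lies in $U_{c(\theta)}$ for all $\theta\in I_j$. It is the image under $R_{\theta_{j-1}}$ of the half-space $\{[z,v]>0\}$.

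By (2.4.1) there is therefore a source $\varphi_j\in\cT(O_j)$ of norm one with
$$\operatorname{Re}\langle F_\theta,\varphi_j\rangle>1-\delta^2/8$$
for $\theta=\theta_{j-1}$. The same inequality holds for $\theta=\theta_j$, since the two branches agree on $O_j$.

For both values of $\theta$, it says that $\varphi_j$ is at distance less than $\delta/2$ from the unit vector representing $F_\theta$ in the completion of $\cT(U_{c(\theta)})$. Taking $\theta=\theta_1,\theta_2,\theta_3$ gives the first three inequalities. The fourth follows from $F_{2\pi}=-F_0$.
\end{proof}

\no{3.4}
\emph{Proof of} (iii)$\Rightarrow$(i). Suppose that $\Pi$ integrates $\rho|_\h$ and that $d(\h)\ge2$. Choose $Y_1,Y_2\in\h$ such that the $\R^n$-components $v_1,v_2$ of $Y_1e,Y_2e$ are independent.

The space $\R^n$ contains isotropic planes, because $p,q\ge3$. Their bivectors span $\bigwedge^2\R^n$, because $\mathfrak o(p-1,q-1)$ is simple. So some isotropic plane $\Lambda\subset\R^n$ pairs non-degenerately with $\R v_1+\R v_2$. Take a dual isotropic plane $\Lambda'\subset\R^n$ and decompose
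$$V=\Lambda\oplus(\Lambda+\Lambda')^\perp\oplus\Lambda'.$$
The $\Lambda'$-components $c_1,c_2$ of $v_1,v_2$ form a basis of $\Lambda'$.

For $0<r\le1$, let $g_r\in G$ act on the three summands by $r^2$, $1$, $r^{-2}$. Consider the closed loop
$$h_r(\theta)=\exp(r\cos\theta\,Y_1+r\sin\theta\,Y_2)\in H.$$
The vector $h_r(\theta)e$ is bounded, and its $\Lambda'$-component is $rc(\theta)+O(r^2)$. Hence
\begin{equation}
r\,g_rh_r(\theta)e\longrightarrow c(\theta)\quad(r\to0),\qquad\text{uniformly in }\theta. \tag{3.4.1}
\end{equation}

Let $M$ bound all the norms $\|\Pi(h_r(\theta))^{\pm1}\|$. Apply Proposition 3.3 with $\delta=1/(2M^2)$. The supports of the $\varphi_j$ are compact modulo $\R_+$. So by (3.4.1), for small $r$, the source $\psi_j=g_r^{-1}\varphi_j$ is supported in $U_{h_r(\theta)e}$ for all $\theta\in I_j$. By Lemma 2.3, the vector
$$w_j=\Pi(h_r(\theta))S(h_r(\theta)^{-1}\psi_j)$$
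is independent of $\theta\in I_j$.

We compare these vectors at the common endpoints of the intervals, using $h_r(2\pi)=h_r(0)$ and the invariance of the seminorm. Each of $w_1-w_2$, $w_2-w_3$, $w_3-w_4$ and $w_4+w_1$ has norm less than $M\delta$. Their sum is $2w_1$, and $\|w_1\|\ge1/M$. Thus $2/M<4M\delta=2/M$, a contradiction.\qed

\medskip\noindent\emph{Remark.} Both parts of (1.2.1) were used. For even $p+q$ there is no sign in (3.2.1). For $\min(p,q)=2$ there is no plane $\Lambda$.

\section{Essential self-adjointness and unitary actions on $L^2(C)$}

\no{4.1}
In this section we prove Theorems 1.5 and 1.6. When $d(\h)=1$, it suffices to show that one generator is essentially skew-adjoint. We do so when the point at infinity moves in an isotropic subspace, and when it moves on a circle.

\no{4.2}
We begin with the reduction to one generator.

\begin{stmt}{Lemma 4.2}
Let $\h=\R X\oplus\h_0$, where $\h_0$ is a subalgebra, and let $H_0\subset H$ be the corresponding connected subgroup. Let $\sigma$ be a unitary representation of $H_0$ on $\cK$, and let $\mathcal E$ be a dense stable space of $C^1$-vectors. Let $\tau:\h\to\operatorname{Hom}(\mathcal E,\cK)$ be a linear extension of $d\sigma$ such that
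$$\sigma(k)\tau(Y)=\tau(\Ad(k)Y)\sigma(k)\qquad(k\in H_0,\ Y\in\h).$$
If $\tau(X)$ is essentially skew-adjoint, then $\sigma$ extends to a unitary representation of $H$ in which $\exp tX$ acts by $U(t)=\exp(t\,\overline{\tau(X)})$.
\end{stmt}

\begin{proof}
For $k\in H_0$ near $1$ and small $t$, write $k\exp tX=\exp(\phi(t)X)k(t)$ with $k(t)\in H_0$. Differentiation gives
$$X=\phi'(t)\Ad(k(t))^{-1}X+k(t)^{-1}k'(t).$$
Hence $u(t)=U(\phi(t))\sigma(k(t))$ satisfies $\frac d{dt}u(t)f=u(t)\tau(X)f$ for $f\in\mathcal E$.

In integrated form, this identity extends to the domain of the closure of $\tau(X)$. Therefore $u(t)U(-t)$ is constant, that is,
$$\sigma(k)U(t)=U(\phi(t))\sigma(k(t)).$$
So $\exp(tX)k\mapsto U(t)\sigma(k)$ is a local homomorphism. It extends to the simply connected group $H$.
\end{proof}

In this representation, a $C^1$-vector for $H_0$ that lies in $\Dom\overline{\tau(X)}$ is differentiable for $H$.

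\no{4.3}
Next we treat motion in an isotropic subspace.

\begin{stmt}{Proposition 4.3}
Let $X\in\g$. If the span $E$ of $e,Xe,X^2e,\dots$ is totally isotropic, then $\rho(X)$ is essentially skew-adjoint on $\cD$.
\end{stmt}

\begin{proof}
If $E=\R e$, then $\cD$ is stable under $\pi(\exp tX)$ and is therefore a core. Otherwise $E=\R e\oplus J$ with $0\ne J\subset\R^n$, and we use the notation of \S2.4.

Let $a\wedge b$ act on $V$ by $\xi\mapsto[\xi,b]a-[\xi,a]b$. Then $\mathfrak a=\bigwedge^2E$ is an abelian subalgebra of $\g_\infty$. It annihilates $E$ and is normalized by $X$. The element $\exp Y$, $Y\in\mathfrak a$, translates $z_0$ by an amount depending on $y$. It multiplies $\tilde f(\kappa,\eta,y)$ by $e^{i\chi(Y)}$, where
$$\chi(a\wedge b)=[\kappa,a][e'+y,b]-[\kappa,b][e'+y,a].$$
Write $\cH(\Sigma)$ for the spectral subspace of $\Sigma\subset\mathfrak a^*$. Put $Z=\{\chi:\chi(E\wedge e)=0\}$.

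\emph{Step 1: a short time.} For $h>0$ put
$$O_h=\{y\in J':[e'+y,e^{-tX}e]>0\ \text{for }0\le t\le h\}.$$
Let $\cH_h$ be the closure of the vectors $S\varphi$ with $\varphi$ supported in $\{y\in O_h\}$. It is stable under $\exp\mathfrak a$. For these sources, $e^{tX}\varphi\in\cT(U_e)$ when $0\le t\le h$. By Lemma 2.2, the map $S\varphi\mapsto Se^{hX}\varphi$ extends to an isometry $W_h:\cH_h\to\cH$. It carries $\cH_h\cap\cH(\Sigma)$ into $\cH(e^{hX}\Sigma)$.

Let $\Sigma$ be compact and disjoint from $Z$. On $\Sigma$, the quantity $|\kappa|$ is bounded below and $|\kappa\wedge y|$ is bounded above. So the lines $y+\R\kappa$ meet a fixed ball, which lies in $O_h$ for small $h$. By Lemma 2.4, a vector orthogonal to $\cH_h$ is then orthogonal to $\cH(\Sigma)$. Thus $\cH(\Sigma)\subset\cH_h$ for small $h$.

\emph{Step 2: almost every trajectory avoids $Z$.} For $\kappa\ne0$, we have $e^{tX}\chi\in Z$ exactly when
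$$[\kappa,e^{-tX}e]=[e'+y,e^{-tX}e]=0.$$
The first function of $t$ is analytic, and it is not identically zero because the vectors $e^{-tX}e$ span $E$. So it has finitely many zeros in $[0,1]$. At each zero, the second equation defines a null set of lines $y+\R\kappa$. By Lemma 2.4, the open set
$$\mathcal O=\{\chi:e^{tX}\chi\notin Z\ \text{for }0\le t\le1\}$$
has full spectral measure.

\emph{Step 3.} Suppose that $\rho(X)^*f=f$. Differentiating $(Se^{tX}\varphi,f)$ gives $(W_hg,f)=e^h(g,f)$ for $g\in\cH_h$.

Let $\Sigma\subset\mathcal O$ be compact. Apply Step 1 to $\bigcup_{0\le t\le1}e^{tX}\Sigma$, with $h=1/N$ small. Then $W_h^N$ is defined on $\cH(\Sigma)$, and
$$\exp(1)\,|(g,f)|=|(W_h^Ng,f)|\le\|g\|\,\|f\|\qquad(g\in\cH(\Sigma)).$$
Such vectors $g$ are dense by Step 2, so $f=0$. The same argument for $-X$ excludes the eigenvalue $-1$.
\end{proof}

\no{4.4}
We record two facts about an ordinary differential operator, for use here and in \S5. Let $\mathcal M_\pm$ be Hilbert spaces, each with a bounded self-adjoint operator $\Omega$. On
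\begin{equation}
L^2(\R_+,\tfrac{dx}{x};\mathcal M_+)\oplus L^2(\R_-,\tfrac{dx}{|x|};\mathcal M_-) \tag{4.4.1}
\end{equation}
consider
$$T=-x\partial_x^2+\Omega/x=x^{-1}(\vartheta-\vartheta^2+\Omega),\qquad\vartheta=x\partial_x.$$
Let $T_{\min}$ be its closure on smooth functions with compact support in $\R\setminus\{0\}$, and put $T_{\max}=T_{\min}^*$. Fix $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$.

\begin{stmt}{Lemma 4.4}
Let $f\in\Dom T_{\max}$.

{\rm1)} The function $(1-\chi(x/R))f$ lies in $\Dom T_{\min}$, and tends to $0$ in the graph norm as $R\to\infty$.

{\rm2)} If $f$ has bounded support, then $\vartheta f$ and $\vartheta^2f$ are square integrable, and $mf\in\Dom T_{\min}$ for every $m\in C^\infty(\R)$ with $m(0)=0$.
\end{stmt}

\begin{proof}
1) On the region $|x|\asymp R$ we have $\|f\|=O(1)$ and $\|f''\|=O(R^{-1})$. Hence $\|f'\|=O(R^{-1/2})$ there, and $[T,\chi(x/R)]f\to0$. This gives the convergence. Moreover, $(1-\chi(x/R))f$ is the graph limit of $(\chi(x/R')-\chi(x/R))f$ as $R'\to\infty$, and these functions lie in $\Dom T_{\min}$.

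2) We have $(\vartheta^2-\vartheta)f=\Omega f-xTf\in L^2$. So $f$ belongs to the Sobolev space $H^2$ in the variable $\log|x|$. Write $mf=xg$; then $g$ is also in $H^2$. Since $T(xg)=(\Omega-\vartheta-\vartheta^2)g$, it suffices to approximate $g$ in $H^2$ by test functions whose supports are uniformly bounded in $x$.
\end{proof}

\no{4.5}
We now treat motion on a circle.

\begin{stmt}{Proposition 4.5}
If $Q(v)\ne0$, then $\cB_v$ is essentially self-adjoint on $C_0^\infty(C)$.
\end{stmt}

\begin{proof}
After rescaling $v$, and changing the sign of the form if necessary, we may assume $Q(v)=1$. Write $\zeta=xv+\zeta'+\zeta''$ with $\zeta'\in\R^{p-2}$ and $\zeta''\in\R^{q-1}$. For $x\ne0$ introduce coordinates on $C$ by
$$\zeta'=|x|\sinh s\cdot\omega',\qquad\zeta''=|x|\cosh s\cdot\omega'',\qquad \tau=\log|x|,$$
where $s>0$ and $\omega',\omega''$ are unit vectors. Put $\psi_f=|\zeta'|^{(p-3)/2}|\zeta''|^{(q-2)/2}f$. Then $|f|^2d\mu=\frac12|\psi_f|^2\,dx\,ds\,d\omega'd\omega''$.

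To compute (1.6.1), extend $f$ off the cone so that it is independent of the coordinate along $v$. We find that $\cB_v$ acts on $\psi_f$ by
$$-x^{-1}(\partial_\tau^2+\mathsf A).$$
Up to sign and an additive constant, $\mathsf A$ is the Casimir operator of $L=O(p-2,q-1)$ on the hyperboloid $|\zeta''|^2-|\zeta'|^2=1$. On a product $Y(\omega',\omega'')$ of spherical harmonics of degrees $k$ and $l$, it is
$$\mathsf A=-\partial_s^2+\frac{a^2-\frac14}{\sinh^2s}-\frac{b^2-\frac14}{\cosh^2s},\qquad a=k+\frac{p-4}2,\quad b=l+\frac{q-3}2.$$

We use the Plancherel theorem for this Jacobi operator (\cite[\S2]{Kw}; see also \cite{St}). Its eigenvalues are the numbers $-\nu^2$ with $\nu=b-a-1-2j>0$, $j=0,1,\dots$. The rest of the spectrum is absolutely continuous and equal to $[0,\infty)$. It is diagonalized by eigenfunctions
\begin{equation}
c(\lambda)e^{i\lambda s}+c(-\lambda)e^{-i\lambda s}+r_\lambda(s)\qquad(\lambda>0) \tag{4.5.1}
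\end{equation}
with eigenvalue $\lambda^2$ and Plancherel measure $d\lambda/2\pi|c(\lambda)|^2$. Here $c$ is continuous and non-zero for real $\lambda\neq0$, and $\|r_\lambda\|_{L^2(\R_+)}$ is locally bounded.

Suppose that $\cB_v^*w=\pm iw$. The space of such $w$ is closed and $L$-stable. It is therefore stable under the spectral projections of $\mathsf A$. So we may assume that $w$ involves a single harmonic $Y$, and that its spectral support is either one eigenvalue or a compact subset of $(0,\infty)$. For each sign of $x$ we then have
\begin{equation}
\partial_\tau^2\psi_w+\mathsf A\psi_w=\mp ix\,\psi_w. \tag{4.5.2}
\end{equation}

In the first case $\nu$ is an integer, since $p+q$ is odd; thus $\nu\ge1$. The solutions of (4.5.2) that are square integrable at $x=0$ are multiples of a Bessel function $J_{2\nu}(2\sqrt{\pm ix})$. This function grows at infinity. Hence $w=0$.

In the second case, the right side of (4.5.2) is an integrable perturbation as $\tau\to-\infty$. So
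$$\psi_w=e^{i\tau\sqrt{\mathsf A}}w_1+e^{-i\tau\sqrt{\mathsf A}}w_2+o(1),$$
together with the first derivative. Insert (4.5.1). The terms depending on $s-\tau$ leave the half-line $s>0$. The remainder $r_\lambda$ is a Hilbert--Schmidt kernel, so its contribution tends to zero. We obtain functions $A_\pm\in H^1(\R)$, indexed by the sign of $x$, such that
$$\psi_w=A_\pm(\tau+s)Y+o(1),\qquad\partial_\tau\psi_w=A_\pm'(\tau+s)Y+o(1)$$
in $L^2(ds)$ as $\tau\to-\infty$. We normalize $Y$ to have norm one.

Now take $g=\chi(x)g_0(|\zeta'|)Y\in C_0^\infty(C)$, with $g_0\in C_0^\infty(0,\infty)$. Then $\psi_g$ has asymptotics of the same form. Its profile $A$ is the \emph{same} for both signs of $x$, and can be any element of $C_0^\infty(\R)$. Green's formula gives
$$0=(\cB_v^*w,g)-(w,\cB_vg)=\int_\R(A_+'-A_-')\bar A.$$
Hence $A_+=A_-$.

Finally, apply Green's formula to the pair $(w,w)$. The end $|x|=\infty$ contributes nothing, by Lemma 4.4 (1) applied to $|x|^{1/2}\psi_w$ with $\Omega=-\mathsf A-\frac14$. Thus
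$$\pm2i\|w\|^2=\int_\R\bigl(A_+'\bar A_+-A_-'\bar A_-\bigr)=0.\qedhere$$
\end{proof}

\no{4.6}
\emph{Proof of Theorem 1.6.} If $v$ is null, then $K_ve=v$ and $K_vv=0$, so Proposition 4.3 applies. Together with Proposition 4.5 and \S2.3, this proves (1).

Strongly commuting extensions of $\cB_v$ and $\cB_w$ would integrate $\rho$ on $\h=\R K_v+\R K_w$. Since $d(\h)=2$, this contradicts \S3.4. So (2) holds.\qed

\medskip\noindent
\emph{Proof of Theorem 1.5.} If $d(\h)=0$, use $\pi$. Let $d(\h)=1$. By Lemma 4.2, with $\h_0=\h\cap\g_\infty$, it suffices to find $X\in\h\setminus\g_\infty$ such that $\rho(X)$ is essentially skew-adjoint.

If $E$ is isotropic, any such $X$ will do, by Proposition 4.3. If $\h$ contains the dilation, then $\h$ is a sum of its eigenspaces, so it contains some $K_v\ne0$.

If $E$ is non-degenerate of dimension three, we may enlarge $\h$ to $\mathfrak o(E)\oplus\mathfrak o(E^\perp)$, which still has $d=1$. After conjugation by a translation, $E=\R e+\R v+\R e'$ with $v\in\R^n$. Again $K_v\in\h$.\qed

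\section{Subalgebras with a one-dimensional orbit}

\no{5.1}
In this section we prove (i)$\Rightarrow$(ii) in Theorem 1.4. We may assume $d(\h)=1$.

Let $H_0$ be the identity component of the stabilizer of $\R_+e$ in $H$. Then $\Gamma=H/H_0$ is a simply connected one-dimensional manifold, hence a line. Let $R$ be the kernel of the action of $H$ on $\Gamma$, with Lie algebra $\mathfrak r$. By Lie's classification of transitive actions on a line, $\h/\mathfrak r$ is either solvable or isomorphic to $\mathfrak{sl}_2(\R)$. We treat the two cases in turn.

\no{5.2}
In the solvable case we glue together the Hilbert spaces attached to the points of $\Gamma$.

\begin{stmt}{Proposition 5.2}
If $\h/\mathfrak r$ is solvable, then {\rm(ii)} holds.
\end{stmt}

\begin{proof}
For $t=hH_0\in\Gamma$ put $\cT_t=\cT(U_{he})$. The group $H$ acts on the algebraic direct sum $\mathcal V=\bigoplus_t\cT_t$ by $h(t,\varphi)=(ht,h\varphi)$. Call a positive semi-definite Hermitian form on $\mathcal V$ \emph{admissible} if
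\begin{itemize}
\item[(a)] it gives the seminorm $\|\cdot\|$ on each $\cT_t$;
\item[(b)] $(s,\varphi)-(t,\varphi)$ is a null vector whenever $\varphi\in\cT_r$ for all $r\in[s,t]$;
\item[(c)] it is $R$-invariant.
\end{itemize}
The admissible forms constitute a convex set, which is compact under pointwise convergence by (a).

We show that this set is not empty. Let $F=\{t_1<\dots<t_k\}\subset\Gamma$, and let $\cH_j$ be the completion of $\cT_{t_j}$. The completion $\mathcal N_j$ of $\bigcap_{t_j\le r\le t_{j+1}}\cT_r$ embeds isometrically in both $\cH_j$ and $\cH_{j+1}$. Put
$$\cK_F=\cH_1\oplus(\cH_2\ominus\mathcal N_1)\oplus\dots\oplus(\cH_k\ominus\mathcal N_{k-1}).$$
Embed the spaces $\cH_j$ in $\cK_F$ successively. On $\mathcal N_j$, use for $\cH_{j+1}$ the embedding already chosen for $\cH_j$. On the orthogonal complement, use the new summand.

These embeddings commute with $R$. They give a form on $\mathcal V$, zero on the summands outside $F$, which satisfies (c), and satisfies (a) and (b) for $s,t\in F$. Any cluster point of these forms, as $F$ increases, is admissible.

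The solvable group $H/R$ acts on the admissible forms by continuous affine maps. The Markov--Kakutani theorem, applied along the derived series, gives a fixed form. Let $\cK$ be the associated Hilbert space and $\Pi$ the unitary action of $H$ on it. By (a), $\cK$ contains $\cH$ as the closure of $\cT_{t_0}$, where $t_0=H_0$.

For $\varphi\in\cT_{t_0}$ and $h$ near $1$, condition (b) gives $\Pi(h)S\varphi=S(h\varphi)$. So $\cD$ consists of smooth vectors, with derivative $\rho$. The translates of $\cD$ span a dense subspace of $\cK$, so $\Pi$ is continuous.
\end{proof}

\no{5.3}
From now on suppose $\h/\mathfrak r\simeq\mathfrak{sl}_2(\R)$. By Levi's theorem, $\h=\mathfrak s\ltimes\mathfrak r$ with $\mathfrak s\simeq\mathfrak{sl}_2(\R)$. The intersection $\mathfrak s\cap\g_\infty$ is a Borel subalgebra of $\mathfrak s$, and $e$ is an eigenvector for it. Hence $E$ is an irreducible $\mathfrak s$-module. It follows that $E$ is either totally isotropic or non-degenerate. The isotropic case is covered by Theorem 1.5.

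Let $E$ be non-degenerate. Each $Y\in\mathfrak r$ has all the vectors $he$ as eigenvectors. The eigenvalue is continuous in $h$ and takes finitely many values, so it is constant. Thus $Y$ is a scalar on $E$, and being skew it vanishes on $E$. Therefore $\h\subset\mathfrak s|_E\oplus\mathfrak o(E^\perp)$. It is enough to treat this larger algebra, so we assume
$$\h=\mathfrak s\oplus\mathfrak o(E^\perp),\qquad\mathfrak sE^\perp=0.$$
Then $H_0=B\times L$, where $B$ is the connected $ax+b$ group and $L$ is the simply connected group of $\mathfrak o(E^\perp)$.

Choose a standard triple $N,D,\bar N$ of $\mathfrak s$ with $N,D\in\g_\infty$. On $\cD$ put
$$\mathsf x=-i\rho(N),\qquad\vartheta=\tfrac12\rho(D),\qquad T=i\rho(\bar N).$$
Then $[\vartheta,\mathsf x]=\mathsf x$, $[\vartheta,T]=-T$ and $[\mathsf x,T]=2\vartheta$. The Casimir operator
\begin{equation}
\Omega=\mathsf xT+\vartheta^2-\vartheta=T\mathsf x+\vartheta^2+\vartheta \tag{5.3.1}
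\end{equation}
is symmetric, and it commutes with $\rho(\h)$ and with $\pi(H_0)$.

The group $\pi(\exp tN)$ has no non-zero fixed vector. Indeed, $N$ is an affine vector field on $\R^n$ with nilpotent linear part $A$. If $A=0$, the group acts by multiplication by non-constant characters $e^{it[b,\zeta]}$. If $A\ne0$, then $|f|$ would be invariant under the measure preserving flow $e^{tA}$ on $C$. Almost every orbit of this flow tends to infinity, so $f=0$.

\no{5.4}
For a densely defined symmetric operator $A$, define its \emph{double} by
$$\tilde A=A^*\oplus(-A^*)\quad\text{on}\quad\{(f,g)\in(\Dom A^*)^2:f-g\in\Dom\bar A\}.$$
This operator extends $A\oplus(-A)$. It is self-adjoint, because the diagonal is its own orthogonal complement for the difference of two copies of the boundary form on $\Dom A^*/\Dom\bar A$.

The double $\tilde\Omega$ acts on $\cH\oplus\cH$ and commutes with the diagonal action of $H_0$. Let $\mathsf E$ be its spectral measure. We regard $\cH$ as the first summand.

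\begin{stmt}{Lemma 5.4}
For $f,g\in\cD$ and every Borel set $\Delta\subset\R$, we have $(\mathsf E(\Delta)Tf,g)=(\mathsf E(\Delta)f,Tg)$.
\end{stmt}

\begin{proof}
Fix $g$. Let $m(f)$ be the difference of the two sides, regarded as a complex measure in $\lambda\in\R$. Its total mass is zero, because $T$ is symmetric. We have $m(\Omega f)=\lambda m(f)$. Since $\mathsf E$ commutes with $\mathsf x$ and $\vartheta$, the two expressions in (5.3.1) give $m(\mathsf xf)=0$.

Put $m_t=m(e^{-t/2}e^{t\vartheta}f)$. As $(\vartheta-\frac12)^2=\Omega+\frac14-\mathsf xT$, we get $m_t''=(\lambda+\frac14)m_t$. Hence
$$\tfrac12(m_t+m_{-t})=\cosh\Bigl(t\sqrt{\lambda+\tfrac14}\Bigr)\,m_0.$$
Since $Te^{t\vartheta}=e^te^{t\vartheta}T$, the total variation of $m_t$ is $O(e^{|t|/2})$. We may therefore integrate against $(4\pi s)^{-1/2}e^{-t^2/4s}\,dt$.

We find that $e^{s(\lambda+1/4)}m_0$ is a finite measure of total mass zero for every $s>0$. By uniqueness of the Laplace transform, $m_0=0$.
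\end{proof}

\no{5.5}
\emph{End of the proof of Theorem 1.4.} For $j\in\mathbb Z$ put $\mathsf E_j=\mathsf E([j,j+1))$ and $\cK_j=\mathsf E_j(\cH\oplus\cH)$.

The subgroup $\exp\R N$ has no fixed vectors in $\cK_j$. So the representation theory of the $ax+b$ group identifies $\cK_j$ with a space of the form (4.4.1), on which $\mathsf x=x$ and $\vartheta=x\partial_x$. The bounded operator $\tilde\Omega|_{\cK_j}$ and the group $L$ commute with $B$. They therefore act through the coefficient spaces $\mathcal M_\pm$.

For $f\in\cD$, formula (5.3.1) shows that $\mathsf E_jf\in\Dom T_{\max}$ and $T_{\max}\mathsf E_jf=\mathsf E_jTf$. By Lemma 5.4, the restriction $T_j$ of $T_{\max}$ to $\mathsf E_j\cD+\Dom T_{\min}$ is symmetric. Its domain is stable under $e^{t\vartheta}$ and under $L$.

Consider the double $\tilde T_j$ on $\cK_j\oplus\cK_j$. Let $H_0$ act on the first summand as before, and on the second through the automorphism that replaces $N$ by $-N$. Let $\mathcal E$ be the space of elements of $\Dom\tilde T_j$ with bounded support in $x$.

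By Lemma 4.4 (1), $\mathcal E$ is a core for $\tilde T_j$. By Lemma 4.4 (2), it consists of $C^1$-vectors for $B$. It is stable under dilations. It is also stable under $e^{iax}\oplus e^{-iax}$, because Lemma 4.4 (2) gives
$$(e^{\pm iax}-1)f\in\Dom T_{\min}\subset\Dom\bar T_j$$
for every $f\in\Dom T_{\max}$ with bounded support.

Both triples of differential operators $(x,\vartheta,T)$ and $(-x,\vartheta,-T)$ satisfy the covariance relations of Lemma 4.2. Indeed,
$$e^{iax}Te^{-iax}=T+2ia\vartheta+a^2x,\qquad e^{t\vartheta}Te^{-t\vartheta}=e^{-t}T.$$
So Lemma 4.2 yields a unitary representation of the simply connected group of $\mathfrak s$ on $\cK_j\oplus\cK_j$, in which $\bar N$ has generator $-i\tilde T_j$. The group $L$ commutes with $B$ and with $\tilde T_j$. We thus obtain a unitary representation of $H$.

Let $\Pi$ be the direct sum of these representations over $j$. The map $f\mapsto(\mathsf E_jf,0)_{j\in\mathbb Z}$ embeds $\cH$ in its space, isometrically and $H_0$-equivariantly. It sends $\cD$ into the domain of $\bigoplus_j\tilde T_j$, and there this operator agrees with $T$. Hence $\Pi$ integrates $\rho|_\h$. This proves (i)$\Rightarrow$(ii).\qed

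\end{document}
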